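# Fredholm theory and index formulas for singular integral operators with an amenable group of shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Fredholm criterion for every matrix operator in the Banach algebra generated on $L^p(\mathbb R_+)$, $1<p<\infty$, by the Cauchy singular integral operator, slowly oscillating coefficients, and an amenable group of slowly oscillating shifts with arbitrary fixed points. For topologically free groups we prove an index formula, both in this setting and for $C^1$ shifts of a closed contour. We show that the criterion can fail for a non-amenable group generated by two shifts.

## 1. Introduction

The basic problem for singular integral operators with shifts is to decide when $A_+P_++A_-P_-$ is Fredholm and to compute its index. Here $A_\pm$ are functional operators, that is, sums of weighted shifts. The best previous results known to me are these.

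**Slowly oscillating data.** Karlovich, Karlovich and Lebre [KKL1] proved that $(I-cU_\alpha)P_++(I-dU_\beta)P_-$ is Fredholm of index zero if $|c|$ and $|d|$ have upper limits below $1$ at $0$ and $\infty$. They then found a criterion and an index formula for scalar binomials $A_+=a_0+a_1U_\alpha$, $A_-=b_0+b_1U_\beta$ [KKL2]. For scalar absolutely convergent series in one shift on each side, criteria were obtained in [FK, KKL3, KKL4], without an index formula. In these results the shifts fix only $0$ and $\infty$.

**Closed contours and manifolds.** The theory for one shift is classical [KL]. Fredholm criteria are known for amenable groups on $L^2$ [AL], and for some classes of groups on $L^p$ [K]. Index formulas are known for isometric actions of groups of polynomial growth [NSS] and for smooth actions of $\mathbb Z$ [SS1]. Perrot stated one for torsion-free groups acting smoothly on the circle. The formulas for general groups, as surveyed in [SS2], assume that the inverse symbol is a finite sum.

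We treat all amenable groups, all $p\in(1,\infty)$, matrix coefficients and $C^1$ shifts, with no decay assumption on inverses. As in earlier work, the invertibility of $A_\pm$ is part of the criterion. The index formulas need topological freeness, and I do not obtain a formula without it.

## 2. Results

### The algebra

The map $f\mapsto e^{u/p}f(e^u)$ identifies $L^p(\mathbb R_+)$ with $L^p(\mathbb R)$, and we work on the latter. Put $D=-i\,d/du$. The Cauchy operator becomes $S=\coth\pi(D+i/p)$. The operators $P_2^\pm$ of [KKL1] become
$$P_\pm=p_\pm(D),\qquad p_\pm(x)=(1\pm\tanh\pi x)/2 .$$
We write $\mathcal K$ for the compact operators and $\simeq$ for equality modulo $\mathcal K$.

Let $SO$ be the algebra of bounded continuous $a$ with $\sup_{|h|\le1}|a(u+h)-a(u)|\to0$ as $|u|\to\infty$. Its spectrum is $\widehat{\mathbb R}=\mathbb R\cup\Delta$. We also use $\overline{\mathbb R}=[-\infty,\infty]$ and $\dot{\mathbb R}=\mathbb R\cup\{\infty\}$.

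Let $\mathcal S$ be the group of $C^1$ diffeomorphisms $g(u)=u+\omega_g(u)$ with $\omega_g$ bounded and $\omega_g'\in C_0(\mathbb R)$. The slowly oscillating shifts of [KKL1] are its elements without fixed points. For increasing diffeomorphisms put
$$U_gf=(g')^{1/p}\,f\circ g,\qquad gh:=h\circ g,\qquad\text{so that } U_gU_h=U_{gh}.$$

For a subgroup $G\subset\mathcal S$ define:

- $\mathfrak A_G$, the norm closure of the finite sums $\sum_{g\in G}a_gU_g$ with $a_g\in SO$;
- $\mathfrak B_G$, the closed algebra generated by $\mathfrak A_G$, $S$ and $\mathcal K$, with $\mathfrak B=\mathfrak B_{\mathcal S}$;
- $\mathfrak J$, the closed span of $\mathcal K$ and the operators $a\,\theta(D)$ with $a\in SO$, $\theta\in C_c^\infty(\mathbb R)$.

Section 3 constructs a continuous homomorphism $T\mapsto\sigma_T$ from $\mathfrak B$ to $C_b(\Delta\times\mathbb R)$ that vanishes on $\mathcal K$ and satisfies
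$$\sigma_a(\xi,x)=a(\xi),\qquad \sigma_{U_g}(\xi,x)=e^{ix\omega_g(\xi)},\qquad \sigma_{\psi(D)}(\xi,x)=\psi(x).$$

**Theorem 1.** *Let $G_\pm\subset\mathcal S$ be countable amenable groups, and let*
$$T=A_+P_++A_-P_-+J,\qquad A_\pm\in M_n(\mathfrak A_{G_\pm}),\quad J\in M_n(\mathfrak J).\tag{1}$$
*Then $T$ is Fredholm on $L^p(\mathbb R)^n$ if and only if $A_+$ and $A_-$ are invertible and $\det\sigma_T$ has no zero on $\Delta\times\mathbb R$. If $G_+=G_-=G$, every element of $M_n(\mathfrak B_G)$ has the form (1), with unique $A_\pm$.*

The groups $G_+$ and $G_-$ need not generate an amenable group. The weighted operators $P_\gamma^\pm$ of [KKL2–KKL4] are covered, since $P_\gamma^\pm-P_\pm\in\mathfrak J$.

### The index

Call $G$ *topologically free* if no $g\ne e$ is the identity on an interval. This holds for the cyclic groups of [KKL1] and for all groups of real-analytic shifts. For example, $u\mapsto\operatorname{arsinh}(a\sinh u+b)$, $a>0$, embeds the $ax+b$ group in $\mathcal S$. This gives amenable examples of exponential growth whose fixed points are dense.

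Let $G$ be countable, amenable and topologically free. For $A=\sum a_gU_g$, the *trajectory operators* on $\ell^p(G)^n$ are
$$(A_uv)(h)=\sum_g a_g(h(u))\,v(hg).\tag{2}$$
By Lemma 6, $A$ is invertible exactly when the $A_u$ are uniformly invertible. For an invertible finite sum with Lipschitz coefficients put
$$\Omega_A(u)=\operatorname{tr}\sum_g a_g'(u)\,A_u^{-1}(g,e).$$
For a matrix function $a$ this is $(\log\det a)'$.

Let $F^p(G)$ be the closure of $\mathbb C[G]$ acting on $\ell^p(G)$ by (2). For a matrix $C=\sum c_g\,g$ over it put
$$\tau(C)=\operatorname{tr}c_e,\qquad \Sigma(C)=\sum c_g,\qquad \varepsilon(C)=\operatorname{tr}\Sigma(C).$$
The homomorphism $\Sigma$ is bounded because $G$ is amenable. If a piecewise smooth path $C_s$ of invertible matrices joins $C_0\oplus I$ to $C_1\oplus I$, set
$$\rho(C_0,C_1)=\int_0^1(\varepsilon-\tau)(\dot C_sC_s^{-1})\,ds .$$
This is a determinant in the sense of [HS]. It is independent of the path (Corollary 7). For $G=\mathbb Z^d$, write $\det C(z)=z^ke^{f(z)}$ on the $d$-torus; then $\rho$ is the change in $f(1)-\int f$.

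Call $A$ *regular* if it is a finite sum with $a_g\in M_n(SO\cap C^1)$ and $a_g'\to0$ at infinity. For an invertible regular $A$, put $A[u]=\sum a_g(u)\,g$ and
$$w_R(A)=\int_{-R}^R\Omega_A(u)\,du+\rho\big(A[-R],A[R]\big).$$
We shall see that this is defined for large $R$.

Finally, let $T$ in (1) be Fredholm, and let $\{\cdot\}$ denote the increment of a continuous branch. Put
$$\kappa(\xi)=\big\{\log\det(\sigma_T\sigma_{A_-}^{-1})(\xi,x)\big\}_{x=-\infty}^{0}+\big\{\log\det(\sigma_T\sigma_{A_+}^{-1})(\xi,x)\big\}_{x=0}^{+\infty}.$$
Since $\sigma_T\sigma_{A_\pm}^{-1}\to I$ uniformly as $x\to\pm\infty$, the function $\kappa$ is continuous on $\Delta$. Extend it in any way to an element of $SO$.

**Theorem 2.** *Let $G_\pm\subset\mathcal S$ be countable, amenable and topologically free. If $T$ in (1) is Fredholm and $A_\pm$ are regular, then*
$$\operatorname{Ind}T=\frac1{2\pi i}\lim_{R\to\infty}\Big(\kappa(R)-\kappa(-R)+w_R(A_-)-w_R(A_+)\Big).$$

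Regular operators are dense and the index is locally constant. So the formula computes the index of every Fredholm operator (1) for such groups, after $A_\pm$ are replaced by close regular operators.

For the operator of [KKL1] one finds $\Omega_{A_\pm}=0$ and $\kappa=\operatorname{Log}(1-c)-\operatorname{Log}(1-d)$. The $\rho$-terms cancel the $\kappa$-terms, which recovers index zero.

**Theorem 3.** *Let $G$ be a countable amenable group of orientation-preserving $C^1$ diffeomorphisms of $\mathbb T=\mathbb R/\mathbb Z$, and let $\Pi$ be the Riesz projection. Let $A_\pm$ be norm limits of finite sums $\sum a_gU_g$ with continuous matrix coefficients. Then $T=A_+\Pi+A_-(I-\Pi)$ is Fredholm on $L^p(\mathbb T)^n$ if and only if $A_\pm$ are invertible. If in addition $G$ is topologically free and $A_\pm$ are finite sums with Lipschitz coefficients, then*
$$\operatorname{Ind}T=\frac1{2\pi i}\int_{\mathbb T}(\Omega_{A_-}-\Omega_{A_+})\,du .$$

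### Sharpness and the main tool

**Theorem 4.** *For each $p\in(1,\infty)$ there are smooth fixed-point-free $\alpha,\beta\in\mathcal S$ and a finite sum $A\in\mathfrak A_{\langle\alpha,\beta\rangle}$ that is Fredholm but not invertible.*

Taking $T=AP_++AP_-$ shows that amenability cannot be dropped from Theorem 1.

For an action on a locally compact space $X$, let $F^p(G,X)$ be the completion of the finite sums with coefficients in $C_0(X)$ in the norm $\sup_{u\in X}\|A_u\|$.

**Theorem 5.** *If $G$ is countable and has the Haagerup property (for example, if it is amenable), then $\ell^1(G,C_0(X))\to F^p(G,X)$ induces an isomorphism in K-theory. In particular, $K_*(F^p(G,X))$ does not depend on $p$.*

The question of dependence on $p$ goes back to Phillips. See [Ch] for actions of finite dynamical complexity, and [LY] for groups with Banach property RD and for work of Kasparov and Yu.

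## 3. Proof of Theorem 1

We use the following known facts.

- The closed algebra $\mathcal A$ generated by $I$ and $S$ has spectrum $\overline{\mathbb R}$. It contains $\psi(D)$ for every continuous $\psi$ of bounded variation, and $\|\psi(D)\|\le C_p(\|\psi\|_\infty+\operatorname{Var}\psi)$. See [KKL3, §4].
- $c\,\theta(D)$ is compact for $c\in C_0(\mathbb R)$ and $\theta\in C_c^\infty$.
- $\mathcal A$ commutes with $\mathfrak B$ modulo $\mathcal K$. This follows from [KKL1, Lemma 2.8], since each $g\in\mathcal S$ is a product of two fixed-point-free elements: compose it with a large translation.

For $\theta\in C_c^\infty$, Taylor's formula and Bernstein's inequality give the norm convergent series
$$U_g\theta(D)=\sum_{m\ge0}(g')^{1/p}\,\frac{\omega_g^m}{m!}\,(iD)^m\theta(D).\tag{3}$$
Hence $\mathfrak J$ is an ideal of $\mathfrak B$. Also, $\mathfrak J/\mathcal K$ is commutative.

**The symbol.** Fix $(\xi,x)$ and a unit vector $\varphi\in C_c^\infty$. Consider the functions $L^{-1/p}e^{ixu}\varphi((u-u_0)/L)$, where first $u_0\to\xi$ and then $L\to\infty$. They give a weakly null net $f_\iota$ of unit vectors with $\|(B-\sigma_B(\xi,x))f_\iota\|\to0$ for each generator $B$. This property passes to sums, products and limits, and so defines $\sigma$.

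If $\sigma_T(\xi,x)v=0$ with $v\ne0$, then $T(f_\iota v)\to0$, so $T$ is not Fredholm. The same net shows that $\sigma_A^{-1}$ is bounded when $A$ is invertible.

**Necessity of the invertibility of $A_\pm$.** The orbit relation of a nonsingular action of a countable amenable group is hyperfinite [CFW]. Thus, off a null set, the orbit relation of $G_+$ is an increasing union of Borel equivalence relations with finite classes. Let $s_k(u)$ be the least point in the $k$-th class of $u$, and put $m_{k,\lambda}=e^{i\lambda s_k}$.

For each $g\in G_+$ and almost every $u$, we have $s_k(g(u))=s_k(u)$ for large $k$. By dominated convergence and density,
$$\lim_{k\to\infty}\sup_\lambda\|(A_+m_{k,\lambda}-m_{k,\lambda}A_+)f\|=0\qquad\text{for every } f.$$

Now fix $k$. The line is a countable union of sets on each of which $s_k$ agrees with some $h\in G_+$. For $f$ supported in such a set, $m_{k,\lambda}f=U_he^{i\lambda u}U_h^{-1}f$. We have $P_-U_h\simeq U_hP_-$ and $JU_h\in M_n(\mathfrak J)$. Therefore, as $\lambda\to+\infty$,
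$$m_{k,\lambda}f\to0\ \text{weakly},\qquad \|(T-A_+)m_{k,\lambda}f\|\to0 .$$
By density this holds for all $f$.

So for each $f$ there is a weakly null sequence $f_j$ with $\|f_j\|=\|f\|$ and $\|Tf_j\|\to\|A_+f\|$. Hence $\|A_+\|\le\|T\|$, and $A_+$ is bounded below if $T$ is Fredholm. The adjoint of $T$ has the form (1) on $L^{p'}$, so $A_+^*$ is then bounded below too. For $A_-$, let $\lambda\to-\infty$.

When $G_\pm=G$, the operators (1) form a subalgebra of $M_n(\mathfrak B_G)$ containing its generators. The bound $\|A_\pm\|\le\|T\|$ shows that this subalgebra is closed and that $A_\pm$ are unique.

**Sufficiency.** Take a smooth $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\psi_\pm(x)=\psi(\pm x-t)$ and
$$B_\pm=A_\pm+(T-A_\pm)\,\psi(\pm D-t+1).$$
Then $B_\pm\to A_\pm$ in norm as $t\to\infty$. Fix $t$ so large that $B_\pm$ are invertible. Note that $T\psi_\pm(D)=B_\pm\psi_\pm(D)$.

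Let $\theta=1-\psi_+-\psi_-$, and take $\tilde\theta\in C_c^\infty$ equal to $1$ on its support. The set $\mathfrak I=\{B\in\mathfrak B:B\theta(D)\in\mathcal K\}$ is a closed ideal containing $I-\tilde\theta(D)$. So $\mathfrak B/\mathfrak I$ is a quotient of $\mathfrak J/\mathcal K$, and is commutative.

A character of $\mathfrak B/\mathfrak I$ restricts to a point $\xi\in\Delta$ on $SO$ and to a finite point $x$ on $\mathcal A$. By (3), it equals $B\mapsto\sigma_B(\xi,x)$. By Gelfand theory, $T$ has an inverse $L$ modulo $M_n(\mathfrak I)$. Then
$$B_+^{-1}\psi_+(D)+B_-^{-1}\psi_-(D)+L\theta(D)$$
is a two-sided regularizer of $T$. ∎

## 4. Trajectory operators

Let $G$ be a countable, amenable, topologically free group of orientation-preserving $C^1$ diffeomorphisms of $\mathbb R$ or $\mathbb T$. Let $X$ be $\overline{\mathbb R}$, $\dot{\mathbb R}$, $\mathbb T$, or (if $G\subset\mathcal S$) $\widehat{\mathbb R}$. Write $\mathfrak A_G(X)$ for the closure on $L^p$ of the finite sums with coefficients in $C(X)$. Put $\nu(A)=\inf_{\|f\|=1}\|Af\|$.

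The following is an $L^p$ form of the isomorphism theorem of [AL].

**Lemma 6.** *We have $\mathfrak A_G(X)=F^p(G,X)$ isometrically. A matrix $A$ over this algebra is invertible on $L^p$ if and only if all $A_u$ are invertible with uniformly bounded inverses. In that case $A^{-1}$ is again a matrix over the algebra.*

*Proof.* Let $A$ be a finite sum. By Baire's theorem, points $u$ with trivial stabilizer are dense. For such a point and a finitely supported $v$, apply $A$ to $\sum_hv(h)U_h^{-1}\varphi$, where $\varphi$ is a unit vector whose support shrinks to $u$. This gives
$$\nu(A)\|v\|\le\|A_uv\|\le\|A\|\,\|v\|.$$
By continuity this holds for all $u\in X$.

For a finite $\Phi\subset G$ put $\eta=\sum_g\|a_g\|_\infty(|\Phi\triangle\Phi g|/|\Phi|)^{1/p}$. By amenability, $\eta$ can be made arbitrarily small. The isometry
$$f\mapsto\big((u,h)\mapsto|\Phi|^{-1/p}1_\Phi(h)(U_hf)(u)\big)$$
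intertwines $A$ with the direct integral of the $A_u$, up to an error at most $\eta$. Hence $\|A\|=\sup\|A_u\|$ and $\nu(A)=\inf\nu(A_u)$. These identities extend to the closure and apply also to adjoints. This proves the first two assertions.

Define $Vv=(|\Phi|^{-1/p}1_{j\Phi}v)_{j\in G}$ and $V'(v_j)=|\Phi|^{-1/p'}\sum_j1_{j\Phi}v_j$. Then $V$ is an isometry, $\|V'\|\le1$, $V'V=I$, and for finite sums
$$\|VA_u-(1\otimes A_u)V\|\le\eta.\tag{4}$$
So for any invertible $A$ in the closure, $V'(1\otimes A_u^{-1})V\to A_u^{-1}$ uniformly in $u$ along a Følner sequence.

Left translation by $j$ identifies $A_u$ with $A_{j(u)}$. Hence these approximants are the trajectory operators of the finite sum with continuous coefficients $A_u^{-1}(e,g)\,|\Phi\cap\Phi g|/|\Phi|$. ∎

From (4) we also get, for finite sums,
$$\nu(A)\ge\inf_u\nu\big(A_u|_{\ell^p(\Phi)}\big)-\eta.\tag{5}$$

## 5. K-theory

Let $G$ have the Haagerup property. We use the Higson–Kasparov theorem [HK] in the form given by Meyer and Nest [MN].

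**(a)** The category $KK^G$ is generated, under suspensions, exact triangles and countable direct sums, by algebras induced from finite subgroups.

**(b)** A morphism that is invertible for every finite subgroup is invertible in $KK^G$.

**(c)** For the universal proper $G$-space $Z$, the pull-back $KK^G\to RKK^G(Z)$ is bijective on morphisms. It respects Kasparov products.

We also use the fact that every split-exact, stable, homotopy invariant functor on separable $G$-$C^*$-algebras, with values in an additive category, factors through $KK^G$ [Th, Me].

*Proof of Theorem 5.* The idea is to add a $C^*$-algebra variable by using Hilbert-space-valued $\ell^p$ spaces, in the spirit of Herz [He].

For a separable $G$-$C^*$-algebra $B$, give $C_0(X,B)$ the diagonal action and put $\mathcal L(B)=\ell^1(G,C_0(X,B))$. For a finite sum $b=\sum b_g\,g$, a point $u\in X$ and a Hilbert space representation $\pi$ of $B$, define
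$$(b_{u,\pi}v)(h)=\sum_g\pi\big((h\cdot b_g)(u)\big)v(hg),\qquad v\in\ell^p(G;H_\pi).$$
Let $\mathcal F(B)$ be the completion in the norm $\sup_{u,\pi}\|b_{u,\pi}\|$. By the Marcinkiewicz–Zygmund theorem, an operator on $\ell^p$ keeps its norm on $\ell^p(H)$. So $\mathcal F(\mathbb C)=F^p(G,X)$.

We check four properties of $\mathcal F$. The same arguments apply to $\mathcal L$.

*Functoriality.* By Stinespring's theorem, equivariant completely positive contractions induce contractions. Inclusions induce isometries, because a representation of a subalgebra is contained in the restriction of a representation of the whole algebra. Homotopies induce pointwise continuous homotopies.

*Exactness.* Let $0\to B_0\to B\xrightarrow{q}B_1\to0$ have an equivariant completely positive contractive section $s$. Then $\mathcal F(q)$ is onto. Its kernel is the range of $1-\mathcal F(sq)$, which is $\mathcal F(B_0)$. So we get a six-term sequence in K-theory. This applies to split extensions, cones and mapping cylinders. By continuity of K-theory, $K_*\mathcal F$ also commutes with countable direct sums.

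*Stability.* Let $\lambda$ be a unitary representation of $G$ on $H\neq0$. The map $b\,g\mapsto b(1\otimes\lambda_g)\,g$ identifies $\mathcal F(B\otimes\mathcal K(H))$ with the same algebra for the trivial representation. It is isometric because it is implemented by the diagonal operator $(\lambda_h)_h$, and it respects corner inclusions. For the trivial representation, the algebra is the closure of an increasing union of matrix algebras over $\mathcal F(B)$. So corner inclusions induce isomorphisms in K-theory.

*Induced algebras.* Let $B=\bigoplus_{k\in G/H}B_k$ be induced from a finite subgroup $H$. For a finite $Y\subset G/H$, consider the sums in which $b_g$ takes values in $\bigoplus_{k\in Y\cap gY}B_k$. They form an algebra involving only finitely many $g$, so it is closed in both $\mathcal L(B)$ and $\mathcal F(B)$. The union over $Y$ is dense in both. Hence $K_*\mathcal L(B)\cong K_*\mathcal F(B)$.

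Thus $K_*\mathcal L\to K_*\mathcal F$ is a natural transformation of homological functors on $KK^G$. Both functors respect countable direct sums, and the transformation is an isomorphism on induced algebras. By (a), it is an isomorphism for $B=\mathbb C$. ∎

Fix a smooth $\phi:\mathbb R\to[0,1]$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

**Corollary 7.** *Let $G$ be a countable amenable group of increasing homeomorphisms of $\mathbb R$.*

1. *The two evaluations $F^p(G,\overline{\mathbb R})\to F^p(G)$ at $\pm\infty$ agree in K-theory.*
2. *We have $\tau=\varepsilon$ on $K_0(F^p(G))$. Hence $\rho$ is independent of the path.*
3. *The group $K_1(F^p(G,\mathbb R))$ is generated by the classes of $\exp(2\pi i\phi q)$, with $q$ an idempotent matrix over $\ell^1(G)$. These classes and the invertible matrices over $\ell^1(G)$ generate $K_1(F^p(G,\dot{\mathbb R}))$.*

*Proof.* By Theorem 5 we may take $p=2$. The group $G$ is torsion-free. By (b), the inclusion $\mathbb C\to C(\overline{\mathbb R})$ is a $KK^G$-equivalence, which gives 1.

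Likewise $C_0((-\infty,\infty])$ is zero in $KK^G$. So the exponential map
$$K_0(C^*G)\to K_1(C_0(\mathbb R)\rtimes G),\qquad [q]\mapsto[\exp(2\pi i\phi q)],$$
is an isomorphism. Evaluation at $\infty\in\dot{\mathbb R}$ splits, and 3 follows.

By Atiyah's $L^2$-index theorem, $\tau=\varepsilon$ on the image of the assembly map [V, Ch. 6]. That map is onto by [HK]. By Bott periodicity, the periods of $(\varepsilon-\tau)(dC\,C^{-1})$ are generated by the numbers $2\pi i(\varepsilon-\tau)(q)=0$. This gives 2. ∎

## 6. A Toeplitz index theorem

Put $Q=1_{(0,\infty)}(D)$. For an invertible $A$ with $[A,Q]$ compact, write $\operatorname{ind}A=\operatorname{Ind}(AQ+I-Q)$. This is additive under products, and $\operatorname{Ind}(Q+A(I-Q))=-\operatorname{ind}A$.

Fix $\theta\in C_c^\infty$ equal to $1$ near $0$. Put $\theta_\delta=\theta(D/\delta)$ and $Q_\delta=(I-\theta_\delta)Q\in\mathcal A$. For $c\in C_0$ we have $\|c\,\theta_\delta\|\to0$ as $\delta\to0$. So (3) and duality give, for $g\in\mathcal S$,
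$$\|(U_g-I)\theta_\delta\|+\|\theta_\delta(U_g-I)\|\to0\qquad(\delta\to0).\tag{6}$$
Hence $[U_g,Q]=\lim_{\delta\to0}[U_g,Q_\delta]$ is compact.

By Calderón's theorem [Ca], the kernel $(\omega(u)-\omega(v))^m/(u-v)^{m+1}$ defines an operator on $L^2$ of norm at most $C^{m+1}\|\omega'\|_\infty^m$. Expanding $1/(g(u)-g(v))$ in a geometric series gives
$$\|U_gQU_g^{-1}-Q\|_{L^2\to L^2}\to0\qquad\text{as }\|g'-1\|_\infty\to0.\tag{7}$$

Now let $G$ be any countable, amenable, topologically free group of increasing $C^1$ diffeomorphisms of $\mathbb R$. If $G\subset\mathcal S$, put $\mathcal E=F^p(G,\dot{\mathbb R})$. Otherwise put $\mathcal E=\mathbb CI+F^p(G,\mathbb R)$. By Lemma 6, $\mathcal E$ acts on $L^p(\mathbb R)$.

In both cases $\mathcal E$ commutes with $Q$ modulo $\mathcal K$. In the second case, use that each $g$ agrees on any compact set with an element of $\mathcal S$.

**Proposition 8.** *Let $A\in GL_n(\mathcal E)$ be a finite sum whose coefficients are Lipschitz and constant near infinity. Then*
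$$\operatorname{ind}A=-\frac1{2\pi i}\int_{\mathbb R}\Omega_A\,du .$$

*Proof.* **Step 1: the integral is a K-theory invariant.** This is the mechanism of Connes' transverse fundamental class [Co].

Let $\mathcal D\subset M_n(F^p(G,\overline{\mathbb R}))$ be the dense algebra of finite sums whose coefficients are Lipschitz with compactly supported derivative. For $A\in\mathcal D$ put
$$\langle dA,B\rangle=\int\operatorname{tr}\sum_ga_g'(u)B_u(g,e)\,du,\qquad \partial B=\tau(B[+\infty])-\tau(B[-\infty]).$$
Both expressions are bounded in $B$, and $\langle dA,I\rangle=\partial A$. Moreover,
$$\langle d(A_1A_2),B\rangle=\langle dA_1,A_2B\rangle+\langle dA_2,BA_1\rangle.$$
For monomials, with $A_1=aU_g$, this is the product rule followed by the substitution $v=g(u)$.

It follows that $\mathcal W(A):=\langle dA,A^{-1}\rangle=\int\Omega_A$ is additive on products of invertible elements of $\mathcal D$. For $Y\in\mathcal D$ with $\|Y\|<1$, it also follows that
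$$\mathcal W(I-Y)=-\sum_{m\ge0}\langle dY,Y^m\rangle=-\sum_{m\ge0}\frac{\partial (Y^{m+1})}{m+1}=\partial\log(I-Y).$$

Let $A$ be invertible in the closure of $\mathcal D$, let $A_k\to A$ with $A_k\in\mathcal D$, and take $B\in\mathcal D$ close to $A^{-1}$. Then $\mathcal W(A_k)=\partial\log(A_kB)-\mathcal W(B)$ converges. So $\mathcal W$ extends to a continuous homomorphism on $GL_n(F^p(G,\overline{\mathbb R}))$, and $\mathcal W(e^Y)=\partial Y$.

Since $\partial=0$ on $\mathcal E$, $\mathcal W$ defines a homomorphism on $K_1(\mathcal E)$. It vanishes on constant coefficients, and $\mathcal W(\exp 2\pi i\phi q)=2\pi i\tau(q)$. By Corollary 7 it remains to prove
$$\operatorname{ind}\exp(2\pi i\phi q)=-\varepsilon(q),\qquad \operatorname{ind}C=0\quad(\text{if }G\subset\mathcal S),\tag{8}$$
for idempotent matrices $q$ and invertible matrices $C$ over $\ell^1(G)$.

**Step 2: reduction to $p=2$.** The elements in (8) are invertible in the $\ell^1$ crossed product. Approximate one in that norm by a finite sum $A$. If $G\not\subset\mathcal S$, choose it so that $A-I$ has compactly supported coefficients. Let $A^{(r)}$ be its realization by the isometric shifts of $L^r$.

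The inverses of the $A^{(r)}$ are uniformly bounded. Also $\|A^{(p)}-A^{(r)}\|_{L^r\to L^r}\to0$ as $r\to p$, since the coefficients differ by the factors $(g')^{1/p-1/r}$. So $A^{(p)}$ and $A^{(r)}$ have the same $\operatorname{ind}$ on $L^r$ for $r$ near $p$.

The Fredholm index of a fixed operator is locally constant on a complex interpolation scale [Š]. Hence $\operatorname{ind}A^{(r)}$ is locally constant in $r$, and so is constant. We now take $p=2$.

**Step 3: reduction to the trivial action.** Consider the Kasparov classes
$$b=[C_0(\mathbb R),2\phi-1]\in KK_1^G(\mathbb C,C_0(\mathbb R)),\qquad y=[L^2(\mathbb R),2Q-1]\in KK_1^G(C_0(\mathbb R),\mathbb C).$$
If $G\subset\mathcal S$, the second cycle also defines $y'\in KK_1^G(\mathbb C,\mathbb C)$.

The descent of $b$ induces the exponential map of Corollary 7. The descent of $y$ or $y'$, followed by the trivial representation of $G$, induces $\operatorname{ind}$ (see [Ka] for descent). So the two indices in (8) depend only on $b\otimes y$ and $y'$. We claim that these classes equal $b_0\otimes y_0$ and $y_0'$, where the subscript denotes the same cycles with the trivial action.

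By (c), we may check this over $Z$. Choose a continuous $c\ge0$ on $Z$ such that $\sum_kc(k^{-1}z)=1$, with a locally finite sum. Put
$$h_z(u)=\sum_{k\in G}c(k^{-1}z)\,k(u).$$
A convex combination of increasing diffeomorphisms is an increasing diffeomorphism. Moreover $h_{gz}=h_z\circ g$, and $h_z\in\mathcal S$ if $G\subset\mathcal S$.

Therefore $(\Theta a)(z)=a(z)\circ h_z$ is an equivariant isomorphism of $C_0(Z,C_0(\mathbb R))$, from the trivial action on $\mathbb R$ to the given one. The strongly continuous family $W_z=U_{h_z}$ is an equivariant unitary on $C_0(Z,L^2)$ that implements $\Theta$.

Under these identifications $\phi$ becomes $\phi\circ h_z$, and $Q$ becomes $W_zQW_z^{-1}$. The difference $\phi\circ h_z-\phi$ lies in $C_0(\mathbb R)$ and is continuous in $z$. If $G\subset\mathcal S$, then $W_zQW_z^{-1}-Q$ is compact and norm continuous in $z$, by (6) and (7).

In general, for $a\in C_c(\mathbb R)$,
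$$a(W_zQW_z^{-1}-Q)=[aW_z,Q]W_z^{-1}-[a,Q].$$
Locally in $z$, replace the finitely many $k$ involved by elements of $\mathcal S$ that agree with them on $\operatorname{supp}a$. This leaves $aW_z$ unchanged. So the displayed operator is again compact and norm continuous in $z$.

Over $Z$, therefore, the cycles for the two actions are isomorphic up to compact perturbation. This proves the claim.

For the trivial action, $C$ acts as a constant invertible matrix, and $\exp(2\pi i\phi q)$ acts as the matrix function $\exp(2\pi i\phi\,\Sigma(q))$. The classical Toeplitz index theorem gives the indices $0$ and $-\operatorname{rank}\Sigma(q)=-\varepsilon(q)$. This is (8). ∎

### Proof of Theorem 3

Choose a real $\vartheta\in C_c^\infty(\mathbb R)$ with $\sum_k\vartheta(u+k)^2=1$. Define $\Lambda:L^p(\mathbb T)\to L^p(\mathbb R)$ and $\Lambda':L^p(\mathbb R)\to L^p(\mathbb T)$ by
$$\Lambda f=\vartheta f,\qquad \Lambda'f=\sum_k(\vartheta f)(\cdot+k).$$
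Then $\Lambda'\Lambda=I$. Also $\Lambda\Pi\simeq Q\Lambda$, because the difference has a kernel bounded by $C/(1+|u|)$. By duality, $\Pi\Lambda'\simeq\Lambda'Q$. Finally,
$$\Lambda\,aU_g\,\Lambda'=\sum_{\tilde g}\zeta_{\tilde g}\,a\,U_{\tilde g},\qquad \zeta_{\tilde g}=\vartheta\cdot(\vartheta\circ\tilde g),$$
where $\tilde g$ runs over the lifts of $g$ and only finitely many terms are nonzero.

It follows that $[aU_g,\Pi]$ is compact. So $A_+^{-1}\Pi+A_-^{-1}(I-\Pi)$ regularizes $T$ when $A_\pm$ are invertible. Necessity is proved exactly as in Section 3, with $\lambda\in2\pi\mathbb Z$.

Now let $G$ be topologically free. The group of all lifts is amenable and topologically free on $\mathbb R$. Let $A=I+Y$ be one of $A_\pm$, and write $A^{-1}=I+Y_1$. Then $A^\sharp=I+\Lambda Y\Lambda'$ has inverse $I+\Lambda Y_1\Lambda'$, and $\operatorname{ind}A^\sharp=\operatorname{Ind}(A\Pi+I-\Pi)$. With $Y=\sum y_gU_g$,
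$$\mathcal W(A^\sharp)=\sum_g\sum_{\tilde g}\int_{\mathbb R}\operatorname{tr}\big[(\zeta_{\tilde g}y_g)'\,\zeta_{\tilde g}\,(Y_1)_u(g,e)\big]\,du .$$
For each $g$, the function $\sum_{\tilde g}\zeta_{\tilde g}^2=\vartheta^2$ has periodization $1$. So the terms containing $\zeta_{\tilde g}'$ cancel. Since also $\int_{\mathbb T}y_e'=0$, we get $\mathcal W(A^\sharp)=\int_{\mathbb T}\Omega_A$. Proposition 8 completes the proof. ∎

## 7. Proof of Theorem 2

**Lemma 9.** *Let $G\subset\mathcal S$ be countable, amenable and topologically free. Let $A\in M_n(\mathfrak A_G)$ be regular and invertible, with $\Sigma(A[u])=I$ for large $|u|$. Then $[A,Q]$ is compact, $w_R(A)$ is defined for large $R$, and $w_R(A)\to-2\pi i\operatorname{ind}A$.*

*Proof.* It suffices to argue along a subsequence of any given sequence $R_k\to\infty$. So assume $A[\pm R_k]\to C_\pm$. These limits have the form $A_\xi$ with $\xi\in\Delta$, so they are invertible by Lemma 6.

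Consider sums $A^k=\sum_{g\in F}a_g^kU_g$ over a fixed finite set $F$, with Lipschitz coefficients. Call such a sequence a *modification* of $A$ if:

- $A^k[u]=A[u]$ for $|u|\le R_k$;
- for $|u|\ge R_k$, the values $A^k[u]$ lie in a fixed compact set $\mathcal Y$ of invertible matrices over $F^p(G)$;
- the Lipschitz constants of the coefficients on the two half-lines $|u|\ge R_k$ tend to $0$.

**Step 1: modifications are uniformly invertible for large $k$.** Apply (5) with a fixed $\Phi$ for which $\eta$ is small. The restriction $A^k_u|_{\ell^p(\Phi)}$ involves only values of the coefficients within a bounded distance of $u$. So it either equals the restriction of $A_u$, or lies within $o(1)$ of the restriction of an element of $\mathcal Y$. This bounds $\nu(A^k)$ below. The same argument applies to the adjoints.

**Step 2: closing up at infinity.** First take the modification that is constant on each of the two half-lines. By Step 1, Lemma 6 and Corollary 7(1), $A[-R_k]$ and $A[R_k]$ have the same class in $K_1(F^p(G))$. So $w_{R_k}(A)$ is defined.

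After replacing $A$ by $A\oplus I$, we can join $C_+$ to $C_-$ by a polygonal path $C_s$ of invertible, finitely supported matrices. Replace this path by $\Sigma(C_s)^{-1}C_s$ and add short segments at its ends. We get uniformly Lipschitz paths $\gamma_k$, parametrized by $[0,1]$, from $A[R_k]$ to $A[-R_k]$, along which $\Sigma=I$.

Define a new modification by
$$A^k[u]=\gamma_k\big((u-R_k)/k\big)\quad\text{for } R_k\le u\le R_k+k,$$
and $A^k[u]=A[-R_k]$ for $u\le-R_k$ and for $u\ge R_k+k$. Proposition 8 applies to these $A^k$.

**Step 3: $\operatorname{ind}A^k=\operatorname{ind}A$ for large $k$.** Because $\Sigma=I$ on both tails,
$$A^k-A=\sum_gc_g^k(U_g-I),\qquad c_g^k=a_g^k-a_g .$$
The functions $c_g^k$ are uniformly bounded, vanish on $[-R_k,R_k]$, and have Lipschitz constants tending to $0$.

Fix $\delta$. Then $[c_g^k,Q_\delta]$ and $[c_g^k,\theta_\delta]$ tend to $0$ in norm, because the convolution kernels become integrable when multiplied by $u$. Also $c_g^k[U_g,Q_\delta]\to0$, because the commutator is compact. Writing $Q=Q_\delta+\theta_\delta Q$ and using (6), we get $\|[A^k-A,Q]\|\to0$. In particular, $[A,Q]$ is compact.

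Put $B_k=A^{-1}A^k$. Then $B_k^*\to I$ strongly, so
$$[B_k,Q]=A^{-1}[A^k-A,Q]+A^{-1}[A,Q](I-B_k)\to0$$
in norm. Since $B_k^{\pm1}$ are uniformly bounded, $QB_kQ$ is eventually invertible on the range of $Q$. Thus $\operatorname{ind}B_k=0$.

**Step 4: $\int\Omega_{A^k}=w_{R_k}(A)+o(1)$.** First let $|u|\le R_k$. Conjugate $A_u$ by the weight $h\mapsto\exp(t\min(|h(u)-u|,N))$. Since the $\omega_g$ are bounded, this changes $A_u$ by $O(t)$, uniformly in $u$ and $N$. So, for a small fixed $t>0$,
$$\big\|e^{t|h(u)-u|}A_u^{-1}(h,e)\big\|_{\ell^p(h)}\le C .$$
The operator $A_u-A_u^k$ only sees coordinates $h$ with $|h(u)|\ge R_k-\mathrm{const}$. The resolvent identity therefore gives
$$|\Omega_{A^k}(u)-\Omega_A(u)|\le Ce^{-t(R_k-|u|)}\sum_g\|a_g'(u)\| .$$
The integral of this bound over $[-R_k,R_k]$ tends to $0$, because $a_g'\to0$ at infinity.

Now let $u\ge R_k$. Then $A_u^k-A^k[u]\to0$ strongly, uniformly in $u$. The $e$-th columns of the inverses of elements of $\mathcal Y$ form a compact subset of $\ell^p$. By the resolvent identity,
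$$(A^k_u)^{-1}(g,e)-A^k[u]^{-1}(g,e)\to0$$
uniformly in $u\ge R_k$. The paths $\gamma_k$ have bounded length, so
$$\int_{R_k}^\infty\Omega_{A^k}=\int_{\gamma_k}\tau(dC\,C^{-1})+o(1)=\rho(A[-R_k],A[R_k])+o(1).$$
The last equality uses $\Sigma=I$ on $\gamma_k$ and the direction of $\gamma_k$.

Finally, $\Omega_{A^k}=0$ for $u<-R_k$. Proposition 8 and Step 3 now give the lemma. ∎

The case without shifts is essentially the known index formula for Mellin pseudodifferential operators, due to Rabinovich and to Yu. Karlovich. We include a proof.

**Lemma 10.** *Theorem 2 holds when $A_\pm=m_\pm$ are matrix functions, in which case $w_R(m_\pm)=\{\log\det m_\pm\}_{-R}^R$.*

*Proof.* Neither side changes under small or compact perturbations of $J$. So assume that $T=\sum a_j\psi_j(D)$ is a finite sum, and put $s(u,x)=\sum a_j(u)\psi_j(x)$. This function is invertible on $\widehat{\mathbb R}\times\overline{\mathbb R}$ outside a compact subset of $\mathbb R^2$. The right side of the formula is the winding number $N$ of $\det s$, counterclockwise around $[-R,R]\times\overline{\mathbb R}$ for large $R$.

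The algebra $\mathfrak B_{\{e\}}/\mathcal K$ is commutative, and its spectrum lies in $\Gamma=(\widehat{\mathbb R}\times\overline{\mathbb R})\setminus\mathbb R^2$. The Gelfand transform of a commutative Banach algebra is an isomorphism on $K_1$ [Ta]. So $\operatorname{Ind}T$ depends only on the homotopy class of $s:\Gamma\to GL_n(\mathbb C)$.

Let $s^R$ agree with $s$ for $|u|\le R$ and be constant in $u$ on each remaining half-line. Then $s=r\,s^R$, where $r$ is invertible on all of $\widehat{\mathbb R}\times\overline{\mathbb R}$. Contracting $\overline{\mathbb R}$ deforms $r$ to an invertible function of $u$ alone, which contributes index $0$.

On $\Gamma$, the map $s^R$ factors through the boundary of the square $\overline{\mathbb R}^2$. So it is homotopic to $\operatorname{diag}(\zeta^{-N}p_++p_-,1,\dots,1)$, where $\zeta=(u-i)/(u+i)$. The operator $\zeta^{-N}P_++P_-\simeq\zeta^{-N}Q+I-Q$ has index $N$. ∎

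*Proof of Theorem 2.* The matrices $\Sigma(A_\pm[u])$ are uniformly invertible for large $|u|$. Extend them to invertible $C^1$ matrix functions $m_\pm$ on $\mathbb R$, and write $A_\pm=m_\pm\tilde A_\pm$. Lemma 9 applies to $\tilde A_\pm$. Directly from the definitions,
$$w_R(A_\pm)=w_R(m_\pm)+w_R(\tilde A_\pm).$$

By (6), $(\tilde A_\pm-I)(Q-P_+)$ is the limit of $(\tilde A_\pm-I)(Q_\delta-P_+)$, so it lies in $M_n(\mathfrak J)$. Multiplying by $-\tilde A_\pm^{-1}$ gives the same for $(\tilde A_\pm^{-1}-I)(Q-P_+)$. Hence
$$T_0=T\,\big(\tilde A_+^{-1}Q+I-Q\big)\big(Q+\tilde A_-^{-1}(I-Q)\big)$$
has the form $m_+P_++m_-P_-+J_0$ with $J_0\in M_n(\mathfrak J)$.

For $\pm x\ge0$ its symbol is $\sigma_T\sigma_{A_\pm}^{-1}m_\pm(\xi)$. So $T_0$ and $T$ have the same $\kappa$. Finally,
$$\operatorname{Ind}T=\operatorname{Ind}T_0+\operatorname{ind}\tilde A_+-\operatorname{ind}\tilde A_- .$$
Lemmas 9 and 10 give the formula. ∎

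## 8. Proof of Theorem 4

We use the restricted spectral gap theorem of Bourgain and Yehudayoff [BY], in the form of [BIS, Corollary C]:

> Every neighbourhood of the identity in $SL_2(\mathbb R)$ contains a finite symmetric list of Möbius maps $g_1,\dots,g_N$ such that $M_0f=N^{-1}\sum_j(g_j')^{1/2}f\circ g_j$ has norm at most $1/2$ on a subspace of finite codimension in $L^2(0,1)$.

Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/3,2/3]$. Put $M=\chi M_0\chi$. On $L^2$ it is self-adjoint, with essential norm at most $1/2$. Given $\eta>0$, a small enough neighbourhood ensures that
$$\|M\|_{L^2}\ge1-\eta,\qquad \|M\|_{L^1}\le1+\eta,\qquad\|M\|_{L^\infty}\le1+\eta .$$

Let $E_k$ be the dyadic conditional expectations on $(0,1)$. They have finite rank, and $\limsup_k\|M^m(I-E_k)\|_{L^2}\le2^{-m}$. Put $t=1-|1-2/p|>0$. By the Riesz–Thorin theorem, the essential norm of $M^m$ on $L^p$ is at most $2\cdot2^{-mt}(1+\eta)^m$. So the essential spectral radius of $M$ on $L^p$ is at most $2^{-t}(1+\eta)$.

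By symmetry and interpolation, $\|M^m\|_{L^2}\le\|M^m\|_{L^p}$. So the spectral radius of $M$ on $L^p$ is at least $1-\eta$. For small $\eta$ there is therefore a $\lambda$ such that $A=\lambda I-M$ is Fredholm and not invertible.

It remains to realize $M$ with two shifts. Extend $g_j|_{[0,1]}$ to a smooth diffeomorphism $\bar g_j$ of $\mathbb R$ that is the identity outside $(-1,2)$. Let $\alpha(u)=u+4$. Let $\gamma$ equal $\alpha^j\circ\bar g_j\circ\alpha^{-j}$ on $(4j-1,4j+2)$ for $1\le j\le N$, and the identity elsewhere.

Then $\beta=\alpha\circ\gamma\in\mathcal S$ has no fixed points, because $|\gamma(u)-u|<3$. On $[0,1]$ we have $g_j=\alpha^{-j}\circ\gamma\circ\alpha^j$. So $A$ is a finite sum in $\mathfrak A_{\langle\alpha,\beta\rangle}$. ∎
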